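# The Computational Complexity of Sandpiles in the Bulk

Claude

*Autonomous unpublished manuscript*

**Abstract.** How hard is it to predict an Abelian sandpile approximately? On a $d$-dimensional lattice of side $n$ each site topples $\mathcal O(n^2)$ times, and Moore and Nilsson showed that exact prediction is **P**-complete in $d\ge3$. We show that it stays **P**-hard when an error of $n^{2-\delta}$ topplings per site is allowed, for any $\delta>0$. Even the mean final height is **P**-hard to find to within $n^{-\delta}$.

We then show that the exponent 2 is the exact limit of this hardness, unless $\mathbf P=\mathbf{NC}$. For each fixed $\epsilon>0$, the sandpile in $d\le3$ can be predicted to within $\epsilon n^2$ in $\mathcal O(\log n)$ parallel time on polynomially many processors. In every dimension, space polynomial in $\log n$ and $1/\epsilon$ suffices, and this also gives the coarse-grained identity. Exact prediction in $d=2$ is not settled here.

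## 1 Introduction

A simulation of a physical system produces far more detail than a measurement retains. When we call such a system hard to predict, it therefore matters whether the difficulty lies in the detail or in the large-scale behavior.

Parallel complexity gives a way to ask this precisely. Problems in **NC** take polylogarithmic time on polynomially many processors. A **P**-hard problem is not in **NC** unless $\mathbf P=\mathbf{NC}$, and is believed to need a long sequence of dependent steps [12].

Moore and Nilsson [18] applied this distinction to the sandpile of Bak, Tang and Wiesenfeld [1]. They proved that finding the final state is **P**-complete in $d\ge3$ and lies in $\mathbf{NC}^3$ in $d=1$. Miltersen [16] improved the one-dimensional bound to **LOGDCFL**, and Formenti and Perrot [10] extended the hardness theorem to general neighborhoods in $d\ge3$. In $d=2$, Gajardo and Goles [11] ruled out the usual way of crossing wires, and the exact problem is listed as open in [17].

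All of these results concern the microscopic state. Moore and Nilsson ended their paper by asking whether such hardness says anything about bulk properties. In this paper we answer that question from both sides.

First, we strengthen their main theorem. In $d\ge3$ it is **P**-complete to distinguish a sandpile in which no site topples more than once from one in which the average site topples at least $n^{2-\delta}$ times (Theorem 4). Attaching a large avalanche to the output of a circuit would not give this, since one grain added to a stable state makes each site topple at most $n$ times.

Second, we show that error $\epsilon n^2$ can be achieved quickly in parallel for every initial state (Theorem 8). In three dimensions, exact prediction is thus **P**-complete, and yet it has an **NC** approximation scheme. The same algorithm gives the final density of sand in any macroscopic region. To our knowledge, neither a parallel approximation scheme nor a hardness bound of this size was known.

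The closest work in method concerns scaling limits. Pegden and Smart [19] proved convergence of the single-source sandpile by comparison with quadratic test functions, and Bou-Rabee [4] treated random initial states. We borrow this viscosity method, whose use for monotone difference schemes goes back to [2]. We apply it at every scale, since our inputs are arbitrary and need not have a limit. Our hardness construction uses Moore and Nilsson's diodes and feedback, placed sparsely in a full background like the perturbations studied by Kalinin and Shkolnikov [13]. Serial algorithms for exact prediction can be found in [6].

## 2 Boolean circuits and games

Our reduction starts from MONOTONE CIRCUIT VALUE, which is **P**-complete under logspace reductions [12]. We may assume that each node is an input, an AND or OR of two wires, or a splitter with one incoming wire and at most two outgoing wires. Only splitters have more than one outgoing wire.

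Our algorithm uses the standard passage from games to circuits [5]. Suppose a two-player game has $J$ rounds and its positions are named by $b$ bits. Suppose also that legal moves can be recognized in space $\mathcal O(b)$ without reading the input, and that the winner at a final position can be found in space $\mathcal O(b)$ from $\mathcal O(b)$ specified input bits.

Put an OR gate at each position of the first player, an AND gate at each position of the second, and a look-up table at each final position. This gives a circuit with unbounded fan-in, depth $\mathcal O(J)$ and size $2^{\mathcal O(b)}$, constructible in space $\mathcal O(b)$. Alternatively, depth-first search solves the game in space $\mathcal O(Jb)$. If $J$ and $b$ are both $\mathcal O(\log n)$, the problem is in $\mathbf{AC}^1\subseteq\mathbf{NC}^2$. It then takes $\mathcal O(\log n)$ time on polynomially many processors with concurrent memory access.

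## 3 The Abelian sandpile

Fix $d$. The constants $c,C>0$, and those in $\mathcal O(\cdot)$, depend only on $d$ and may change from line to line.

The lattice is $\Lambda=\{1,\dots,n-1\}^d$, and the other sites of $\bar\Lambda=\{0,\dots,n\}^d$ are sinks. A site with at least $2d$ grains *topples* by giving one to each neighbor. As in [18], the initial heights satisfy $0\le s(x)<4d$.

The number of times $u(x)$ that $x$ topples does not depend on the order of the topplings [8]. The function $u$, taken to be zero at the sinks, is the *odometer*. The final state is

$$\eta=s+\Delta u,\qquad\text{where}\qquad \Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).$$

In particular $|\Delta u|\le4d$ on $\Lambda$.

We use the *least action principle* [9]: if $f$ is a non-negative integer function on $\bar\Lambda$ with $s+\Delta f\le2d-1$ on $\Lambda$, then $u\le f$. Indeed, the first site $x$ to attempt more than $f(x)$ topplings would hold at most $s(x)+\Delta f(x)$ grains at that moment.

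Taking $f(x)=d\,x_1(n-x_1)$ gives $u\le dn^2/4$, so exact prediction is in **P**. The order $n^2$ is attained, for instance whenever $s\ge2d$ everywhere. We therefore define SANDPILE APPROXIMATION as the problem of finding every $u(x)$ to within $\epsilon n^2$, for $0<\epsilon\le1$.

A *box* is a product of integer intervals contained in $\bar\Lambda$. Its *surface* $\partial Q$ consists of the points with some coordinate at an end of its interval, and the rest is its *interior*. Following Dhar [8], a non-empty set $A$ is *forbidden* for a state if each $x\in A$ holds fewer than $\deg_A(x)$ grains, where $\deg_A(x)$ is its number of neighbors in $A$.

Call an integer function $f$ on a box *admissible* if

1. $f\ge0$;
2. $s+\Delta f\le2d-1$ in the interior; and
3. no set of interior sites on which $f$ is positive is forbidden for $s+\Delta f$.

The odometer is admissible on every box. To check the third condition, note that lowering $u$ by one on $A$ adds $2d-\deg_A(x)$ grains at $x\in A$, and adds none elsewhere. If $A$ were forbidden the result would still be stable, contradicting least action.

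**Lemma 1.** *Let $f$ and $f'$ be admissible on a box, and let $\ell$ be an affine function with integer coefficients. If the set $A$ where $f-f'+\ell$ attains its maximum lies in the interior, then $f$ vanishes somewhere on $A$.*

*Proof.* The function $f-f'+\ell$ is integer-valued, so it drops by at least one along every edge leaving $A$. Since $\Delta\ell=0$, for $x\in A$ we get

$$s(x)+\Delta f(x)\le s(x)+\Delta f'(x)-\bigl(2d-\deg_A(x)\bigr)<\deg_A(x).$$

Thus $A$ is forbidden for $s+\Delta f$, and $f$ cannot be positive throughout it. □

The next lemma converts between numbers of topplings and amounts of sand.

**Lemma 2.** *Let $R\subseteq\Lambda$ be a box and let $1/n\le\tau\le1$. There is an explicit function $\psi$, independent of $s$ and supported on at most $C\tau n^d$ sites, such that $|\psi|\le C/(\tau n)^2$ and*

$$\Bigl|\sum_{x\in R}\bigl(\eta(x)-s(x)\bigr)-\sum_{x\in\Lambda}\psi(x)u(x)\Bigr|\le C\tau n^d .$$

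*Proof.* Let $\chi(t)$ be $0$ for $t\le0$, $3t^2-2t^3$ on $[0,1]$, and $1$ for $t\ge1$. If $R=\prod_i[\alpha_i,\omega_i]$, put

$$\varphi(x)=\prod_i\chi\Bigl(\frac{x_i-\alpha_i+1}{\tau n}\Bigr)\,\chi\Bigl(\frac{\omega_i+1-x_i}{\tau n}\Bigr),\qquad \psi=\Delta\varphi .$$

The bounds on $\psi$ hold because $\chi'$ is Lipschitz. The function $\varphi$ vanishes outside $R$ and equals $1$ at all but $C\tau n^d$ sites of $R$. Summation by parts gives $\sum\psi u=\sum\varphi\,\Delta u=\sum\varphi\,(\eta-s)$, and $|\eta-s|\le4d$. □

Finally, let $\tilde u$ be the extension of $u$ to $\mathbb Z^d$ that is odd and $2n$-periodic in each coordinate. Its Laplacian vanishes on the reflecting hyperplanes, so $|\Delta\tilde u|\le4d$ everywhere. We write $\nabla_i$ for the forward difference in direction $i$.

## 4 P-hardness of approximation in $d\ge3$

We will tile the lattice with copies of a circuit. If its output is false, every site will topple at most once. If its output is true, the lattice will have to shed at least one grain per copy.

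Take a monotone circuit with $N$ nodes and output node $z$. Replace each false input by a wire fed from $z$ through splitters, and let truth spread from the true inputs. If the original output is false, $z$ never becomes true. If it is true, then all the inputs become true, and hence so does every node.

Next we make this process undirected. Give each node a threshold $\theta$, equal to 0 for a true input, 2 for an AND, and 1 otherwise. A vertex *burns* once at least $\theta$ of its edges lead to burnt vertices.

Replace each wire from $v$ to $v'$ by a diode. This consists of a vertex $p$ of threshold 1 joined to $v$, a vertex $t$ of threshold 2 joined to $v'$, and a double edge between $p$ and $t$. The vertex $t$ cannot burn before $p$, so both burn if and only if $v$ does, and only after it.

We now have a graph with $\mathcal O(N)$ vertices and degree at most 3, in which either $z$ never burns or everything burns. Subdividing edges by vertices of threshold 1 preserves this.

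To embed the graph, put vertex $i$ at $(3i,0,0)$, and assign the ends of its edges distinct labels from $\{3i-1,3i,3i+1\}$. If the ends of the $e$th edge have labels $k$ and $k'$, route it between its two vertices by straight segments through

$$(k,0,0),\ (k,e,0),\ (k,e,1),\ (k',e,1),\ (k',e,0),\ (k',0,0).$$

These paths are internally disjoint. Set any further coordinates to zero, and double all lengths. The result is an induced subgraph $H$ of $\mathbb Z^d$ with $\mathcal O(N^2)$ sites, each having at most one odd coordinate. It lies in the interior of $B_\rho=\{-\rho,\dots,\rho\}^d$ for some $\rho=\mathcal O(N)$.

For $R\ge\rho$, the set $B_R\setminus H$ is connected. Indeed, its sites with at least two odd coordinates are connected when $d\ge3$. Every other site outside $H$ reaches one of them in at most two steps that avoid $H$.

Define a *cell* as a cube of odd side $m$ centered on $B_\rho$, where

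$$m\ge4\rho+7\qquad\text{and}\qquad m\ge2^{d+4}d\,(4d|H|+1).$$

We can take $m=\mathcal O(N^2)$. Give each $v\in H$ the height $\deg_H(v)-\theta(v)$. Give one neighbor $y\notin H$ of $z$ the height $2d$, and give every other site the height $2d-1$. For $v\in H$,

$$s(v)+\#\{\text{neighbors of }v\text{ outside }H\}=2d-\theta(v).\tag{1}$$

For $n\ge2m$, place $K=\lfloor(n-1)/m\rfloor^d\ge(n/2m)^d$ disjoint cells in $\Lambda$, and give the remaining sites height $2d-1$. Let

$$L=\sum_x\bigl(s(x)-\eta(x)\bigr)\qquad\text{and}\qquad T=\sum_xu(x)$$

be the number of grains lost and the total number of topplings.

Suppose first that the output is false. Let $f$ be 0 at the sites of each copy of $H$ that never burn, and 1 everywhere else. Where $f=0$, equation (1) gives $s+\Delta f\le2d-1$. Where $f=1$ we have $\Delta f\le0$, and $\Delta f(y)\le-1$ because $z$ does not burn. Least action gives $u\le1$, and therefore $L\le2dn^{d-1}$.

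Now suppose that the output is true. Call a site $x$ *bent* if $\nabla_i\nabla_j\tilde u(x)\ne0$ for some $i$ and $j$, possibly equal. We claim that, in each cell, every shell $B_{R+1}\setminus B_{R-1}$ with $R>\rho$ contains a bent site.

If not, the discrete gradient of $u$ is constant on the shell, which is connected. So $u$ agrees there with an affine function $\ell$ having integer coefficients. Let $Z$ be the set of sites of $B_R$ where $u-\ell$ attains its minimum over $B_{R+1}$. Since $u-\ell$ vanishes on the shell, $Z$ is non-empty. For each $v\in Z$,

$$2d-1\ \ge\ s(v)+\Delta(u-\ell)(v)\ \ge\ s(v)+\#\{\text{neighbors of }v\text{ in }B_R\setminus Z\}.$$

This shows that $y\notin Z$. It also shows that a site of height $2d-1$ is outside $Z$ if it has a neighbor in $B_R\setminus Z$. By connectivity, no site of $B_R\setminus H$ is in $Z$. Taking the sites of $H$ in the order in which they burn and using (1), none of them is in $Z$ either. This contradiction proves the claim.

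Each cell contains at least $m/8$ disjoint shells, so there are at least $Km/8$ bent sites. Since $\tilde u$ is an integer function, each contributes at least 1 to the left side of

$$\sum_{x}\sum_{i,j}\bigl(\nabla_i\nabla_j\tilde u(x)\bigr)^2=\sum_x\bigl(\Delta\tilde u(x)\bigr)^2=2^d\sum_{x\in\Lambda}\bigl(\eta(x)-s(x)\bigr)^2 .$$

Here the first two sums run over the torus $(\mathbb Z/2n)^d$, and their equality is summation by parts.

For our initial state $|\eta-s|\le2d$, and $\eta$ can exceed $s$ only on the copies of $H$. Hence $\sum|\eta-s|\le L+4d|H|K$, and

$$\frac{Km}{8}\le2^{d+1}d\,\bigl(L+4d|H|K\bigr).$$

By the choice of $m$, this forces $L\ge K$.

Finally, Lemma 2 with $R=\Lambda$ gives

$$L\le C\tau n^d+\frac{CT}{(\tau n)^2}.$$

Take $\tau=cm^{-d}$ with $c$ small enough that the first term is at most $K/2$. We obtain

**Lemma 3.** *Let $d\ge3$. From a monotone circuit with $N$ nodes we can construct in logarithmic space a cell of side $m=\mathcal O(N^2)$ such that, for all $n\ge Cm^d$, the tiled lattice has the following behavior. If the output is false, then $u\le1$ and $L\le2dn^{d-1}$. If it is true, then $L\ge(n/2m)^d$ and $T\ge cm^{-3d}n^{d+2}$.*

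Choosing $n$ to be a sufficiently large fixed power of $m$ gives

**Theorem 4.** *For $d\ge3$ and $0<\delta<1$, it is* **P**-*complete to distinguish between these two cases:*

- *no site topples more than once;*
- *the average site topples at least $n^{2-\delta}$ times, and at least $n^{d-\delta}$ grains leave the lattice.*

*Consequently it is* **P**-*hard to approximate the odometer to within $n^{2-\delta}$, the total number of topplings to within $n^{d+2-\delta}$, or the mean final height to within $n^{-\delta}$.*

The last sentence follows by applying the first with $\delta/2$ in place of $\delta$.

## 5 Fast approximation in every dimension

Our algorithm solves a game between a Prover and a Skeptic. The Prover sketches the odometer, the Skeptic chooses a region half as wide, and the Prover refines the sketch there. When the region has side $\mathcal O(1/\epsilon)$, the sketch is checked against the toppling rule.

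Two things are needed. Sketches must be short, and the inaccuracies of the $\mathcal O(\log n)$ rounds must add up rather than multiply. We begin with the smoothness that makes short sketches possible.

**Lemma 5.** *On any axis-parallel lattice segment of length $\lambda\ge1$, the function $\tilde u$ differs from some quadratic polynomial by at most $12d\lambda^2$.*

*Proof.* All norms are supremum norms. Let $\sigma_i$ be the unit shift in direction $i$. The operator $e^{t\Delta}$ is the product of the commuting operators $e^{t(\sigma_i-1)}$ and $e^{t(\sigma_i^{-1}-1)}$. Each of these averages shifts with the Poisson weights $\pi_k=e^{-t}t^k/k!$, and so has norm 1. Since $\pi_{k-1}=\pi_k\,k/t$,

$$\bigl\|\nabla_i\,e^{t(\sigma_i-1)}\bigr\|\le\sum_k\pi_k\Bigl|\frac kt-1\Bigr|\le t^{-1/2}$$

by Cauchy–Schwarz. Splitting $t$ into three equal parts gives $\|\nabla_i^3e^{t\Delta}\|\le(3/t)^{3/2}$.

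Let $v=e^{\lambda^2\Delta}\tilde u$. Then $\|v-\tilde u\|\le4d\lambda^2$. Since $\tilde u$ is bounded, $\nabla_i^3e^{t\Delta}\tilde u\to0$ as $t\to\infty$, and so

$$\|\nabla_i^3v\|=\Bigl\|\int_{\lambda^2}^\infty\nabla_i^3e^{t\Delta}\Delta\tilde u\,dt\Bigr\|\le4d\int_{\lambda^2}^\infty(3/t)^{3/2}dt\le\frac{44d}{\lambda}.$$

By Newton's interpolation formula, $v$ is within $(\lambda^3/6)(44d/\lambda)\le8d\lambda^2$ of a quadratic on the segment. □

The next lemma is a discrete form of the classical entropy bound for smooth functions [14].

**Lemma 6.** *Let $P\subseteq\bar\Lambda$ be the part of a coordinate hyperplane lying in a box of side at most $r\le2n$, and let $0<\beta\le1$. There is a family of functions on $P$, independent of $s$, that always contains a function within $\beta r^2/2$ of $u$. Its members are named by $\mathcal O(\log n+\beta^{-(d-1)/2})$ bits and can be evaluated in that much space.*

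*Proof.* Let $\lambda=\max(1,\lfloor cr\sqrt\beta\rfloor)$. Cover $P$ by a $(d-1)$-dimensional grid of spacing $\lambda$, with an odd number $\mathcal O(\beta^{-1/2})\ge3$ of nodes on each side. At each node record the integer $\zeta$ nearest to $\tilde u/\lambda^2$. By Lemma 5, the third differences of the array $\zeta$ along each axis are bounded by a constant.

In each direction in turn, replace every line of the array by its first three entries followed by its third differences. This is an invertible linear map, whose inverse has explicit coefficients polynomial in the indices. Apart from $3^{d-1}$ corner entries of size $\mathcal O(n^2)$, each resulting entry involves a third difference and is bounded by a constant. So the array can be named in the stated number of bits.

On each cube of side $2\lambda$, interpolate the values $\lambda^2\zeta$ by a polynomial that is quadratic in each coordinate. Interpolation at three equally spaced points has norm at most $5/4$ and reproduces quadratics. Applying Lemma 5 one coordinate at a time therefore bounds the error by $C\lambda^2$.

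If $\lambda>1$, this is at most $\beta r^2/2$ when $c$ is small enough. If $\lambda=1$, every site is a node and there is no error. The family consists of the interpolants of all arrays with such names. □

We can now describe the game. Translate the lattice so that the site whose odometer we want is the origin. Put

$$a=\frac{\epsilon}{4d},\qquad \mu=\frac da .$$

We may assume that $n\ge20d/a$, since otherwise there are only $\mathcal O(\epsilon^{-d})$ sites and a look-up table suffices.

Let $r_0$ be the least power of two that is at least $n$, and let $r_j=r_0/2^j$. Choose $J\ge1$ so that $r_J$ is the least power of two that is at least $10d/a$. The tolerance in round $j$ is

$$E_j=\beta r_j^2,\qquad\text{where}\qquad\beta=\frac{a}{768J}.$$

Round $j$ takes place in a box $Q_j$ of side at most $r_j$, starting with $Q_0=\bar\Lambda$. For $j<J$, the *skeleton* $S_j$ consists of $\partial Q_j$ together with the points of $Q_j$ that have some coordinate divisible by $r_j/4$. We put $S_J=Q_J$.

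For $j<J$, the skeleton is a union of at most $7d$ pieces of hyperplanes. A *sketch* on it is a choice of one function from Lemma 6 on each piece, using the first piece at points that lie on several. A sketch on $S_J$ is any integer function of absolute value at most $dn^2$. The rules are as follows.

1. The Prover opens with a sketch $w_0$ on $S_0$ such that $|w_0|\le E_0$ on $\partial Q_0$.
2. For $j=0,\dots,J-1$, the Skeptic chooses a cube of side $r_j/2$ that meets $Q_j$ and whose center has all coordinates divisible by $r_j/4$. Its intersection with $Q_j$ is $Q_{j+1}$. The Prover must answer with a sketch $w_{j+1}$ on $S_{j+1}$ such that $|w_{j+1}-w_j|\le E_j$ on $S_j\cap Q_{j+1}$.
3. The Prover wins if all these answers are given and $w_J$ is admissible on $Q_J$.

Note that $\partial Q_{j+1}\subseteq S_j\cap Q_{j+1}\subseteq S_{j+1}$.

The Prover can always win, by choosing $w_j$ within $E_j/2$ of $u$ for $j<J$ and then $w_J=u$. The point is that every winning opening is nearly correct.

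**Lemma 7.** *If $|u(0)-w_0(0)|>\epsilon n^2$, the Skeptic has a winning strategy.*

*Proof.* Put $h_j=\pm(u-w_j)$, with one choice of sign for all $j$, so that $h_0(0)>\epsilon n^2$. The Skeptic follows the maximum of $h_j$ plus a quadratic. At each round a small penalty is subtracted from the quadratic, as in the variational principle of Borwein and Preiss [3].

Start with $q_0(y)=a|y|^2$, which is at most $\epsilon n^2/4$ on $\bar\Lambda$. Let $x_j$ maximize $h_j+q_j$ over $S_j$, and let $M_j$ be the maximum. For $j<J$, the Skeptic centers the next cube at an allowed point nearest to $x_j$, and sets

$$q_{j+1}(y)=q_j(y)-\gamma_j|y-x_j|^2,\qquad\gamma_j=\frac{64\,(3E_j+\mu)}{r_j^2}.$$

Then $x_j\in Q_{j+1}$, and every point of $\partial Q_{j+1}$ either lies on $\partial Q_j$ or is at distance at least $r_j/8$ from $x_j$. Evaluating at $x_j$ gives

$$M_{j+1}\ge M_j-E_j.\tag{2}$$

We claim that for every $j$,

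$$h_j+q_j\le M_j-3E_j-\mu\qquad\text{on }\partial Q_j.\tag{3}$$

Our choice of parameters makes $E_0$ and $\mu$ each less than $\epsilon n^2/500$. On $\partial Q_0$ we have $h_0+q_0\le E_0+\epsilon n^2/4$, while $M_0>\epsilon n^2$. This proves (3) for $j=0$.

Suppose (3) holds for $j$, and let $y\in\partial Q_{j+1}$. Then

$$h_j(y)+q_{j+1}(y)\le M_j-3E_j-\mu .$$

If $y\in\partial Q_j$ this follows from (3), and otherwise it follows from the choice of $\gamma_j$. Rule 2 and inequality (2) now give

$$h_{j+1}(y)+q_{j+1}(y)\le M_j-2E_j-\mu\le M_{j+1}-E_j-\mu .$$

Since $E_j=4E_{j+1}$, the claim follows.

The penalties use up at most half of the curvature of $q_0$, because

$$\sum_{j<J}\gamma_j\le192\beta J+\frac{64\mu}{3r_J^2}\le\frac a4+\frac a4 .$$

Writing $x=x_J$, we therefore have

$$q_J(y)\ge q_J(x)+p\cdot(y-x)+\tfrac a2|y-x|^2$$

for some real vector $p$. Round $p$ to an integer vector $\bar p$ with $|p-\bar p|\le\sqrt d/2$, and let $\ell(y)=\bar p\cdot(y-x)$. Since $\frac a2t^2-\frac{\sqrt d}2t\ge-\frac{d}{8a}$ for all $t$,

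$$\ell(y)\le q_J(y)-q_J(x)+\mu/8 .$$

Thus $g=h_J+\ell$ satisfies, for all $y\in Q_J$,

$$g(y)-g(x)\le h_J(y)+q_J(y)-M_J+\mu/8.\tag{4}$$

By (3), the right side is negative on $\partial Q_J$. So the set $A$ where $g$ attains its maximum lies in the interior.

For $y\in A$ the left side of (4) is non-negative. Using (2) and $q_J\le q_0$, we get

$$h_J(y)\ge M_J-q_J(y)-\mu/8\ge\epsilon n^2-\tfrac43E_0-\tfrac14\epsilon n^2-\mu/8>0 .$$

Now $h_J=f-f'$, where $f$ and $f'$ are $u$ and $w_J$ in some order. If $w_J$ were admissible, we would have $f>f'\ge0$ throughout $A$, contradicting Lemma 1. Hence the Skeptic wins. □

To approximate $u(0)$, we solve the game for all openings in parallel and report $w_0(0)$ for the first one that wins. There are $\mathcal O(\log n)$ rounds. Since $1/\beta=\mathcal O(\epsilon^{-1}\log n)$ and $r_J=\mathcal O(1/\epsilon)$, a position is named by $\mathcal O(b)$ bits, where

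$$b=\Bigl(\frac{\log n}{\epsilon}\Bigr)^{(d-1)/2}+\epsilon^{-d}\log n .$$

Rules 1 and 2 can be checked point by point without reading $s$. Rule 3 reads only $\mathcal O(\epsilon^{-d})$ heights, and can be checked by running through the subsets of $Q_J$. So the construction of Section 2 applies, and we can run it for all sites at once.

Summing the answers gives $T$ to within $\epsilon n^{d+2}$. Lemma 2 with $\tau=\sqrt\epsilon$ gives the final amount of sand in any box to within $C\sqrt\epsilon\,n^d$. Altogether we have

**Theorem 8.** *In every dimension,* SANDPILE APPROXIMATION *is solved by uniform circuits with unbounded fan-in, depth $\mathcal O(\log n)$ and size $2^{\mathcal O(b)}$. It can also be solved in space $\mathcal O(b\log n)$, which is polynomial in $\log n$ and $1/\epsilon$.*

*For $d\le3$ and each fixed $\epsilon>0$ we have $b=\mathcal O(\log n)$, so the problem is in $\mathbf{AC}^1\subseteq\mathbf{NC}^2$. So are the problems of finding the total number of topplings to within $\epsilon n^{d+2}$, and the final amount of sand in a given box to within $\epsilon n^d$.*

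A polynomial dependence on $1/\epsilon$ is probably unavoidable in $d\ge3$. By Lemma 3, a circuit with $N$ nodes can be evaluated using $n$ and $1/\epsilon$ polynomial in $N$. An algorithm running in space $\epsilon^{-o(1)}\log^{\mathcal O(1)}n$ would therefore solve MONOTONE CIRCUIT VALUE in space $N^{o(1)}$.

## 6 Recurrence and the identity

A stable state is *recurrent* if and only if it has no forbidden set [8, 15]. Every state is equivalent, modulo topplings, to exactly one recurrent state. The recurrent state equivalent to the empty lattice is the identity of the sandpile group, whose construction Moore and Nilsson proposed as a separate problem. Our algorithm gives its large-scale structure.

Let $u^*$ be the least integer function that vanishes at the sinks and satisfies $s+\Delta u^*\le2d-1$ on $\Lambda$, with no condition on its sign. It exists because the functions satisfying these conditions include $u$, are closed under pointwise minima, and are bounded below by the maximum principle.

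The state $s+\Delta u^*$ has no forbidden set, since $u^*$ could be lowered on one. It has no negative heights, since a site of negative height is a forbidden set by itself. It is therefore the recurrent state equivalent to $s$. In particular $|\Delta u^*|\le4d$, and the maximum principle gives $|u^*|\le dn^2/2$.

These bounds are all that Lemmas 2, 5 and 6 use. Now change the definition of admissibility by dropping condition 1 and applying condition 3 to all sets of interior sites. Then $u^*$ is admissible, and the proof of Lemma 1 shows that the set $A$ there can never lie in the interior. So Lemma 7 holds for $u^*$ as well. When $s=0$ there are no heights to read, and we obtain

**Theorem 9.** *The bounds of Theorem 8 also hold for approximating $u^*$, and for the amount of sand that the recurrent state equivalent to $s$ has in a given box. In particular, given $n$ in binary, the amount of sand that the identity has in a given box can be found to within $\epsilon n^d$ in space polynomial in $\log n$ and $1/\epsilon$.*

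## 7 Conclusion

Does the **P**-completeness of the sandpile bear on its bulk behavior? The answer depends on the accuracy required. In $d\ge3$, even the mean height is inherently sequential at accuracy $n^{-\delta}$, unless $\mathbf P=\mathbf{NC}$. At accuracy $1/\log^k n$, for any fixed $k$, it can be predicted in polylogarithmic space in every dimension.

Several questions remain. Our circuits have polynomial size for $d\le3$, but only quasi-polynomial size for $d\ge4$, because a sketch then takes more than $\mathcal O(\log n)$ bits. We do not know whether an **NC** approximation scheme exists in those dimensions. Our upper and lower bounds on the dependence on $1/\epsilon$ also have different exponents.

In $d=2$ the approximation scheme applies, but the hardness proof does not, since it crosses wires. Our results therefore do not decide whether exact two-dimensional prediction is in **NC**.
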